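\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[a4paper,top=3cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Hp}{H^1_{\mathrm{par}}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}

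\begin{document}
\title{Full motives with prescribed Hodge numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The inverse Hodge problem asks which sequences are the Hodge numbers of a motive over $\QQ$ whose motivic Galois group is as large as possible. We realise a positive proportion of all sequences in every weight, namely all lattice points in a translate of a cone of full dimension. The proportion is at least $5/6$ in weight two and at least $31/32$ in weight three. The motives come from pullbacks of hypergeometric local systems.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Fix an integer $w\geq 1$ and consider the lattice
\[
\Lambda_w\coloneqq\{h=(h^0,\dots,h^w)\in\ZZ^{w+1} \mid h^p=h^{w-p} \text{ for all } p\}.
\]
A \emph{Hodge vector} of weight $w$ is a nonzero element of $\Lambda_w$ with nonnegative entries. Its \emph{rank} is the sum of its entries.

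By a \emph{motive} we mean a pure motive over $\QQ$ with coefficients in $\QQ$, in the sense of Andr\'e \cite{And}. A motive $M$ of weight $w$ and rank $N$ is polarisable, so its motivic Galois group $G_M$ is contained in a group of similitudes, which is $\mathrm{GSp}_N$ for odd $w$ and $\mathrm{GO}_N$ for even $w$. One calls $M$ \emph{full} if equality holds. We call a Hodge vector $h$ \emph{full} if there is a full motive $M$ of weight $w$ and of the same rank with $h^{p,w-p}(M)=h^p$ for all $p$.

The \emph{inverse Hodge problem} of Roberts and Rodriguez Villegas \cite{Rob, RRV} asks which Hodge vectors are full. In weight one all of them are, as one sees from Jacobians of hyperelliptic curves. Our first result concerns an arbitrary weight:

\begin{thm}\label{thm:cone}
Let $w\geq 2$. There are a vector $s\in\Lambda_w$ and a rational polyhedral cone $C\subset\Lambda_w\otimes\RR$ with non-empty interior such that every element of $\Lambda_w\cap(s+C)$ is a full Hodge vector.
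\end{thm}

To measure the set of full Hodge vectors, put
\[
\delta_w\coloneqq\liminf_{X\to\infty}
\frac{\#\{\text{full Hodge vectors of weight $w$ and rank at most $X$}\}}
{\#\{\text{Hodge vectors of weight $w$ and rank at most $X$}\}}.
\]

\begin{cor}\label{cor:density}
Let $w\geq 2$. Then $\delta_w>0$. For every $m\geq1$, every class in $\Lambda_w/m\Lambda_w$ contains a full Hodge vector, and no nonzero polynomial on $\Lambda_w$ vanishes on all full Hodge vectors.
\end{cor}

Our second result gives explicit ranges, which contain most Hodge vectors of weights two and three:

\begin{thm}\label{thm:explicit}
Let $a,b$ be positive integers. The following Hodge vectors are full:
\begin{enumerate}
\item $(a,b,\dots,b,a)$, in any weight $w\geq2$, if $b\leq 2a$;
\item $(a,b,a)$, if $b\leq 10a$;
\item $(a,b,b,a)$, if $b\leq 31a$.
\end{enumerate}
In particular, $\delta_2\geq 5/6$ and $\delta_3\geq 31/32$.
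\end{thm}

Each vector in the two theorems is realised by a family of motives over an open subset of $\PP^1_\QQ$. The geometric monodromy group of the family is Zariski dense in the symplectic or orthogonal group, and its fibres at the rational points outside a thin set are full.

We do not determine all full Hodge vectors. In particular, we do not decide whether $\delta_w=1$, and we prove nothing about vectors with a zero entry.

\subsection{Motivation and earlier work}
If fullness is not required, there is no numerical obstruction. Arapura \cite{Ara16} showed that every Hodge vector belongs to a Hodge substructure of the cohomology of a smooth complex projective variety. Schreieder \cite{Sch} prescribed the Hodge numbers of a whole cohomology group, under a hypothesis on the middle entry when the weight is even. These constructions use varieties with many automorphisms, and they do not produce full motives. The statement on congruences in Corollary~\ref{cor:density} is an analogue for full motives of a theorem of Paulsen and Schreieder on Hodge diamonds \cite{PS}.

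The classical source of full motives is the vanishing cohomology of smooth hypersurfaces and complete intersections, combined with a specialisation argument of Terasoma and Serre \cite{Ter, Ser}. The work closest to ours is that of Roberts and Rodriguez Villegas \cite{Rob, RRV}, who use hypergeometric motives. The monodromy groups of these are known from \cite{BH}, and their Hodge numbers from \cite{CG, Fed}. They realise every Hodge vector of small rank with positive entries, but they miss some such vectors in larger rank. We are not aware of an earlier proof that $\delta_w>0$ for any $w\geq2$.

Our motives are parabolic cohomology groups of pullbacks of hypergeometric local systems. Hodge numbers of such groups were computed, for families of elliptic curves, K3 surfaces and Calabi--Yau threefolds, by del Angel, M\"uller-Stach, van Straten and Zuo \cite{AMSZ} and by Doran, Harder and Thompson \cite{DHT}. In weight two, the range in Theorem~\ref{thm:explicit} should be compared with Kloosterman's results on the Picard numbers of complex elliptic surfaces \cite{Klo}. Our method for determining monodromy groups, by convolution and pseudoreflections, is that of Beukers--Heckman and Katz \cite{BH, Katz}.

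\subsection{Sketch of the proofs}
Let $\VV$ be a hypergeometric variation of Hodge structure (VHS) of weight $w-1$. We pull it back along $cf$, where $f$ is a rational function and $c$ is a parameter, and take parabolic cohomology.

The resulting Hodge vector is additive in the zeros and poles of $f$. Adding a zero and a pole of order $e$ adds a vector $u(e)$ which can be read from the parameters of $\VV$. The motive itself does not split accordingly. As $c$ varies, it is the convolution of $\VV$ with the standard representation of the monodromy group of $f$, and convolution with $\VV$ preserves irreducibility. Each simple critical point of $f$ contributes a pseudoreflection, and this forces the monodromy group to be large. We conclude that every sum of vectors $u(e)$ is full.

For Theorem~\ref{thm:cone}, we note that $u(e)-u(1)$ can be controlled by congruences modulo $e$ on the parameters of $\VV$. The Chinese remainder theorem then gives a single $\VV$ for which the $u(e)$ generate $\Lambda_w$. For Theorem~\ref{thm:explicit}, we use a short list of explicit local systems.

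\subsection*{Structure of the paper}
Section~\ref{sec:setup} fixes notation and computes the Hodge numbers. Section~\ref{sec:morse} constructs the families and finds their monodromy groups. Sections~\ref{sec:proof1} and~\ref{sec:proof2} contain the proofs of the two theorems. The Appendix lists the numerical data used in Section~\ref{sec:proof2}.

\section{Set up}\label{sec:setup}
We write $\{x\}$ for the fractional part of $x$, and $\varepsilon_0,\dots,\varepsilon_w$ for the standard basis of $\ZZ^{w+1}$. A \emph{pseudoreflection} is an automorphism $g$ of a vector space with $\rk(g-1)=1$.

\subsection{Sheaves on the multiplicative group}\label{sec:sheaves}
A \emph{Kummer sheaf} is a complex local system of rank one on $\Gm$. We identify a local system $\WW$ on a dense open subset of $\Gm$ with its direct image to $\Gm$. Then $\WW[1]$ is perverse, and its Euler characteristic $\chi(\WW[1])$ is the sum, over the points of $\Gm$, of the codimensions of the invariants of local monodromy. Thus the simple perverse sheaves with $\chi=0$ are the shifted Kummer sheaves.

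Let $\mu\colon\Gm\times\Gm\to\Gm$ be multiplication, and set $A*B\coloneqq R\mu_!(A\boxtimes B)$. The next result is due to Gabber and Loeser \cite{GL}; see \cite{Kra} for complex varieties.

\begin{thm}\label{thm:GL}
Let $\mathcal T$ be the quotient of the category of complex perverse sheaves on $\Gm$ by the Serre subcategory of objects with $\chi=0$. The product $*$ makes $\mathcal T$ a Tannakian category, in which the dimension of an object is its Euler characteristic.
\end{thm}

In particular, an object with $\chi=1$ is invertible in $\mathcal T$, so convolution with it preserves simple objects of $\mathcal T$.

For a constructible sheaf $\WW$ on $\Gm$, let $P_0(\WW)$ and $P_\infty(\WW)$ be the characteristic polynomials of the monodromy along a small and a large anticlockwise circle about $0$. Put
\[
Q(\WW)\coloneqq P_\infty(\WW)/P_0(\WW)\in\CC(T).
\]
This is multiplicative in exact sequences and equals $1$ for Kummer sheaves. We call a rational function \emph{primitive} if it does not lie in $\CC(T^k)$ for any $k\geq2$. The exponents in a finite product $\prod_m(T^m-1)^{c_m}$ are determined by the product. It follows that such a product is primitive if and only if $\gcd\{m\mid c_m\neq0\}=1$.

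\subsection{Hypergeometric local systems}\label{sec:hg}
A \emph{gamma vector} is a list $\gamma=(\gamma_1,\dots,\gamma_l)$ of nonzero integers with sum $0$ and greatest common divisor $1$, no two of which are opposite. By Levelt's theorem \cite[Section 3]{BH}, there is a unique irreducible local system $\VV=\VV_\gamma$ on $\Gm\setminus\{1\}$ whose local monodromy at $1$ is a pseudoreflection and which satisfies
\[
Q(\VV)=\frac{\prod_{\gamma_i<0}(T^{-\gamma_i}-1)}{\prod_{\gamma_i>0}(T^{\gamma_i}-1)}.
\]
It is defined over $\ZZ$, and $P_0(\VV)$ and $P_\infty(\VV)$ are coprime. Note that $Q(\VV)$ is primitive and that $\chi(\VV[1])=1$.

We call $x\in\RR/\ZZ$ a \emph{jump} if $\exp(2\pi ix)$ is a zero or a pole of $Q(\VV)$. The function $\sum_i\{\gamma_ix\}$ on the irrational numbers extends to a locally constant function on the complement of the jumps. Subtracting its minimum, we obtain the \emph{Landau function} $L$ of $\gamma$. When $x$ increases through a jump, $L$ changes by the order of $Q(\VV)$ at $\exp(2\pi ix)$. If $w$ is the maximum of $L$, then $L(x)+L(-x)=w$.

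\begin{thm}[{\cite[Theorems 1 and 2]{Fed}}]\label{thm:fedorov}
The local system $\VV$ carries a polarisable VHS of weight $w-1$. Its Hodge number $v^p=h^{p,w-1-p}$ is the number of jumps at which $L$ passes from a value $\leq p$ to a value $\geq p+1$.
\end{thm}

We call $\gamma$ \emph{motivic} if this VHS is the realisation of a motivic local system on $\Gm\setminus\{1\}$ over $\QQ$, with coefficients in $\QQ$. Here we work with the perverse Nori motives of Ivorra and Morel \cite{IM}. These form abelian categories with weight filtrations, inverse images and both direct images, compatibly with the Betti and $\ell$-adic realisations. Their pure objects over $\operatorname{Spec}\QQ$ are Andr\'e's motives \cite{Ara13}. We need three kinds of motivic gamma vectors:
\begin{enumerate}
\item[(a)] those with exactly one negative entry;
\item[(b)] $(-6,-1,3,4)$;
\item[(c)] the vector with $w$ entries $-2$ and $2w$ entries $1$.
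\end{enumerate}
In cases (a) and (b), $\VV$ is the top weight quotient of the primitive middle cohomology with compact support of the family $\sum z_i=0$, $\prod (z_i/\gamma_i)^{\gamma_i}=t$ in the torus of $\PP^{l-1}$. This is \cite[Theorem 4.1]{AG} in case (a), and \cite[Theorems 1.1 and 1.2]{AG} in case (b). In case (c), $\VV$ is the anti-invariant part of the middle cohomology with compact support of the family $y^2=\prod_{i=1}^w(1-x_i)$, $x_1\cdots x_w=t$, by the convolution theorem \cite[Theorem 5.3.1]{Katz}.

From now on $\gamma$ is motivic and $w\geq2$. Define $\tilde v\in\Lambda_w$ by $\tilde v^p\coloneqq v^{p-1}+v^p$, where $v^{-1}=v^w=0$. All its entries are positive. For $e\geq1$, set
\begin{equation}\label{eq:ku}
k(e)\coloneqq\sum_{\substack{x\in\frac1e\ZZ/\ZZ\\ x\text{ not a jump}}}\varepsilon_{L(x)},
\qquad\qquad u(e)\coloneqq\tilde v+k(e).
\end{equation}

\begin{example}\label{exa:quintic}
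Let $\gamma=(-5,1,1,1,1,1)$. The jumps are the multiples of $1/5$, and $L(x)=\lfloor5x\rfloor$ on $(0,1)$. So $w=4$ and $v=(1,1,1,1)$, and
\begin{align*}
u(1)&=(1,2,2,2,1), & u(2)&=(1,2,3,2,1),\\
u(3)&=(1,3,2,3,1), & u(4)&=(1,3,3,3,1).
\end{align*}
\end{example}

\begin{lem}\label{lem:infinite}
Let $\WW$ be an absolutely irreducible polarisable integral VHS on a smooth curve, with at least two nonzero Hodge numbers. Let $G$ be the Zariski closure of its monodromy group. Then the identity component $G^0$ is semisimple and fixes no nonzero vector.
\end{lem}
\begin{proof}
Semisimplicity is due to Deligne \cite[Section 4.2]{Del71}; see also \cite[Section 7]{Schmid}. If $G^0$ were trivial, the theorem of the fixed part on a finite cover would make the Hodge decomposition flat, contradicting irreducibility. So the subspace fixed by $G^0$ is proper. It is stable under $G$, hence zero.
\end{proof}

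The lemma applies to $\VV$. Consequently no pullback of $\VV$ along a finite map has nonzero invariants or coinvariants.

\subsection{Hodge numbers}
For a local system $\WW$ on a dense open subset $j\colon Y\hookrightarrow\PP^1$, let $\Hp(\WW)\coloneqq H^1(\PP^1,j_*\WW)$. Suppose that $\WW$ is a polarisable integral VHS of weight $w-1$ without nonzero invariants. Then $\Hp(\WW)$ is a polarisable Hodge structure of weight $w$, and
\begin{equation}\label{eq:zucker}
\dim\gr_F^p\Hp(\WW)=\deg^{p-1}\WW-\deg^{p}\WW-\rk\gr_F^{p-1}\WW-\rk\gr_F^p\WW+\sum_{y\in\PP^1}\lambda_y^p(\WW)
\end{equation}
by \cite{Zuc} and \cite[Section 2.3]{DS}. Here $\deg^p\WW$ is the parabolic degree of the Hodge bundle $\gr_F^p$. The rational number $\lambda^p_y(\WW)$ vanishes if $\WW$ is nonsingular at $y$. In general it depends only on the local Hodge data at $y$, that is, on the eigenvalues of local monodromy and the Hodge numbers of the primitive parts of the corresponding spaces of nearby cycles. We will not need its value. (The formula in \cite{DS} uses the degree of the canonical extension, which differs from the parabolic degree by local terms of the same kind.)

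For a nonconstant rational function $g$, we write $h(g)$ for the Hodge vector of $\Hp(g^*\VV)$, allowing it to be zero.

\begin{lem}\label{lem:kummer}
For every $e\geq1$, we have $h(t^e)=k(e)$.
\end{lem}
\begin{proof}
Let $\LL_x$ be the Kummer sheaf with monodromy $\exp(2\pi ix)$. Over $\CC$, the group in question is the sum of the groups $\Hp(\VV\otimes\LL_x)$ for $x\in\frac1e\ZZ/\ZZ$. Each is the quotient of the line $H^1_c(\Gm,\VV\otimes\LL_x)$ by the invariants of the local monodromies at $0$ and $\infty$. So it vanishes if $x$ is a jump. Otherwise it is a line, of some Hodge type $(p(x),w-p(x))$.

Let $\exp(2\pi i\alpha_j)$ and $\exp(2\pi i\beta_j)$ be the roots of $P_\infty(\VV)$ and $P_0(\VV)$. Let $\VV_j$ be the local system of rank one on $\Gm\setminus\{1\}$ with local exponents $\beta_j$, $\alpha_j-\beta_j$, $-\alpha_j$ at $0$, $1$, $\infty$. By \cite[Theorem 5.3.1]{Katz}, $\VV[1]$ is the convolution of the $\VV_j[1]$. As in \cite{Mar}, this gives $\VV$ a polarisable complex VHS, which agrees with the given one up to a shift of the filtration \cite[Proposition 1.13]{Del87}. If $x\in\QQ/\ZZ$ is not a jump, the K\"unneth formula gives
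\[
H^1_c(\Gm,\VV\otimes\LL_x)\simeq\bigotimes_jH^1_c(\Gm,\VV_j\otimes\LL_x).
\]
The $j$th factor is an eigenspace in the cohomology of a Fermat curve. Which of the types $(1,0)$ and $(0,1)$ it has is decided by whether
\[
\{\beta_j+x\}+\{\alpha_j-\beta_j\}+\{-\alpha_j-x\}
\]
equals $1$ or $2$. The multisets $(\alpha_j)$ and $(\beta_j)$ are stable under negation modulo $\ZZ$, so the sum of these expressions over $j$ is $L(x)$ plus a constant. Hence $p=\pm L+\text{constant}$. Since $p(x)+p(-x)=w$, either $p(x)=L(x)$ for all $x$ or $p(x)=L(-x)$ for all $x$. In both cases the sum over $x$ gives $k(e)$.
\end{proof}

\begin{lem}\label{lem:additive}
There are functions $A,B\colon\ZZ_{>0}\to\QQ^{w+1}$ with $A(e)+B(e)=u(e)$ and the following property. If $g$ is a nonconstant rational function, unramified over $1$, with zeros of orders $e_1,\dots,e_r$ and poles of orders $e'_1,\dots,e'_{r'}$, then
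\[
h(g)=\sum_{i=1}^rA(e_i)+\sum_{j=1}^{r'}B(e'_j)-\tilde v.
\]
\end{lem}
\begin{proof}
Apply \eqref{eq:zucker} to $g^*\VV$, and let $d=\sum e_i$ be the degree of $g$. The parabolic degrees are $d$ times those of $\VV$, and each of the $d$ points over $1$ contributes $\lambda_1^p(\VV)$. These terms are $\sum e_i$ times a vector independent of $g$. The local term at a zero or at a pole depends only on its order. The ranks contribute $-\tilde v$. This gives a formula of the stated shape. Taking $g=t^e$ and using Lemma~\ref{lem:kummer}, we get $A(e)+B(e)=\tilde v+k(e)$.
\end{proof}

\section{Pullbacks along Morse functions}\label{sec:morse}
In this section, we construct full motives from a motivic gamma vector with $w\geq2$.

\subsection{The families}
\begin{dfn}
Let $f\in\QQ(t)$ have degree $d\geq2$, with zeros of orders $e_1,\dots,e_r$ and poles of orders $e'_1,\dots,e'_{r'}$ on $\PP^1(\CC)$. We call $f$ a \emph{Morse function} if these $r+r'$ orders have greatest common divisor $1$, and the critical points of $f$ other than zeros and poles are simple and have distinct critical values.
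\end{dfn}

By the Riemann--Hurwitz formula, a Morse function has $n\coloneqq r+r'-2\geq1$ critical values in $\Gm$.

\begin{lem}\label{lem:morse}
Any positive integers $e_i$, $e'_j$ with $\sum e_i=\sum e'_j=d\geq2$ and greatest common divisor $1$ are the orders of the zeros and poles of a Morse function. The geometric monodromy group of a Morse function of degree $d$ is $S_d$.
\end{lem}
\begin{proof}
Let $f=\prod_i(t-a_i)^{m_i}$, where the $m_i$ run through the $e_i$ and the $-e'_j$, and the $a_i$ are distinct. If $\sum m_ia_i\neq0$, then $\infty$ is not a critical point. The critical points to be considered are then the zeros of $\varphi(t,a)=\sum_i m_i/(t-a_i)$. As $\partial\varphi/\partial a_1$ does not vanish, the hypersurface $\varphi=0$ is smooth. By generic smoothness, the zeros $t_\nu(a)$ are simple for general $a$. Moreover,
\[
\frac{\partial}{\partial a_1}\log f(t_\nu(a))=-\frac{m_1}{t_\nu(a)-a_1}
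\]
takes different values for different $\nu$. So the critical values are distinct for all $a$ in a dense Zariski open set, and this set has a rational point.

The local monodromies of a Morse function over $\Gm$ are transpositions. Their conjugates generate a normal subgroup of the monodromy group, and this subgroup is the product of the symmetric groups of its orbits. If there are $k$ orbits, they define a connected unramified cover of $\Gm$ of degree $k$ through which $f$ factors. Then $f$ is a $k$th power in $\CC(t)$, and so $k=1$.
\end{proof}

Let $f$ be a Morse function, and write $f_*\QQ=\QQ\oplus\FF$. By Lemma~\ref{lem:morse}, the restriction of $\FF[1]$ to $\Gm$ is an absolutely simple perverse sheaf with $\chi=n$. Let $S\subset\Gm$ be the complement of the inverses of the $n$ critical values. For $c\in S$, the function $cf$ is unramified over $1$, and the projection formula gives
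\begin{equation}\label{eq:M}
\Hp\big((cf)^*\VV\big)=\Hp(\VV)\oplus M_c,\qquad M_c\coloneqq\Hp\big(\VV(cz)\otimes\FF(z)\big).
\end{equation}
The $M_c$ are the fibres of a polarisable integral VHS $\MM=\MM_f$ of weight $w$ on $S$ \cite{Zuc, Sai}. By Lemma~\ref{lem:additive}, its Hodge vector is
\begin{equation}\label{eq:hM}
h(\MM_f)=\sum_{i}A(e_i)+\sum_{j}B(e'_j)-u(1).
\end{equation}
Parabolic cohomology is the image of $H^1_c$ in $H^1$, and $M_c$ is the cokernel of a pullback map between two such images. Hence $\MM$ is a motivic local system on $S$ over $\QQ$. For $c\in S(\QQ)$, the fibre $M_c$ is therefore a motive, and its $\ell$-adic realisation is the stalk at $c$ of a lisse sheaf on $S$ over $\QQ$.

\begin{prop}\label{prop:main}
Let $f$ be a Morse function such that
\[
Q_f\coloneqq Q(\VV)^n\cdot\frac{\prod_i(T^{e_i}-1)}{\prod_j(T^{e'_j}-1)}
\]
is primitive. Then:
\begin{enumerate}
\item[(i)] $\MM$ is absolutely irreducible, its local monodromy at each of the $n$ points of $\Gm\setminus S$ is a pseudoreflection, and $Q(\MM)=Q_f$.
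\item[(ii)] If $h(\MM)$ has at least two nonzero entries, then the monodromy group of $\MM$ is Zariski dense in the isometry group of the polarisation, and $M_c$ is full for all $c\in S(\QQ)$ outside a thin set.
\end{enumerate}
\end{prop}

We prove the proposition in Section~\ref{sec:proofmain}, after drawing the consequence that we use most.

\begin{cor}\label{cor:semigroup}
If $r\geq2$ and $\gcd(e_1,\dots,e_r)=1$, then $u(e_1)+\dots+u(e_r)-u(1)$ is a full Hodge vector. In particular, every non-empty sum of vectors $u(e)$ is a full Hodge vector.
\end{cor}
\begin{proof}
By Lemma~\ref{lem:morse}, there is a Morse function $f$ whose zeros and whose poles both have orders $e_1,\dots,e_r$. Then $Q_f=Q(\VV)^n$ is primitive. By \eqref{eq:hM}, the stated vector is $h(\MM_f)$. Its entries are positive, since $u(e)\geq u(1)$ entrywise. Now apply Proposition~\ref{prop:main}(ii), and recall that $\QQ$ is not thin. For the second claim, take $e_r=1$.
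\end{proof}

\begin{example}[Example~\ref{exa:quintic} continued]
Sums of $a$ vectors chosen from $u(1),\dots,u(4)$ show that $(a,b,b',b,a)$ is full whenever $a\geq1$ and both $b$ and $b'$ lie in $[2a,3a]$.
\end{example}

\subsection{Proof of Proposition \ref{prop:main}}\label{sec:proofmain}
We use complex coefficients until the last step.

\begin{proof}[Proof of \textup{(i)}]
Let $\iota(z)=1/z$ and $\KK\coloneqq R^1\mu_!(\VV\boxtimes\iota^*\FF)$. For every $c\in\Gm$,
\[
\KK_c=H^1_c\big(\Gm,\VV(cz)\otimes\FF(z)\big).
\]
The sheaf on the right has no sections with finite support, and it has no coinvariants by Lemma~\ref{lem:infinite}. So its $H^0_c$ and $H^2_c$ vanish, and $\KK[1]=\VV[1]*\iota^*\FF[1]$. This complex is perverse because $\mu$ is affine. On $S$ there is a surjection $\KK\to\MM$. Its kernel consists of the invariants of the local monodromies at $z=0$ and $z=\infty$, and these form a local system on all of $\Gm$. Hence $Q(\MM)=Q(\KK)$.

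We first compute $Q(\KK)$. Fix $R$ larger than the absolute values of the $n$ critical values, and let $c$ run over a circle of radius less than $1/R$. We cut $\Gm$ into two regions and use the additivity of cohomology with compact support.

On the region $0<|z|\leq R$, the sheaf $\VV(cz)$ is a successive extension of sheaves $\LL(c)\otimes\LL(z)$, with one Kummer sheaf $\LL$ for each root of $P_0(\VV)$. The Euler characteristic with compact support of $\LL\otimes\FF$ on this region is $-n$. So the region contributes $P_0(\VV)^n$ to $P_0(\KK)$.

On the region $|z|>R$, we use the coordinate $z'=cz$. Its range does not depend on $c$ and contains the singular point of $\VV$. There $\FF(z'/c)$ is a sum of sheaves $\LL(z')\otimes\LL(c)^{-1}$, with one $\LL$ for each root of $P_\infty(\FF)$, and $\VV\otimes\LL$ has Euler characteristic $-1$. The roots of $P_\infty(\FF)$ are stable under inversion, so this region contributes $P_\infty(\FF)$. Together with the same argument for large $c$, this yields
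\[
P_0(\KK)=P_0(\VV)^n\,\frac{\prod_j(T^{e'_j}-1)}{T-1},\qquad
P_\infty(\KK)=P_\infty(\VV)^n\,\frac{\prod_i(T^{e_i}-1)}{T-1}.
\]
Thus $Q(\MM)=Q_f$. As $Q_f\neq1$, we have $\MM\neq0$.

Next we prove irreducibility. Being a polarisable VHS, $\MM$ is semisimple. If it had a Kummer summand $\LL^{-1}$, then $\KK\otimes\LL$ would have a constant quotient on $S$, so that
\[
H^2_c(\Gm,\KK\otimes\LL)=H^3_c\big(\Gm^2,(\VV\otimes\LL)\boxtimes(\iota^*\FF\otimes\LL)\big)
\]
would be nonzero. This contradicts the K\"unneth formula, since both factors have cohomology with compact support only in degree one. Hence each irreducible summand of $\MM$ gives a composition factor of $\KK[1]$ with $\chi\neq0$. By Theorem~\ref{thm:GL}, $\KK[1]$ is simple in $\mathcal T$, so it has exactly one such factor. Therefore $\MM$ is irreducible, and all other composition factors of $\KK[1]$ are shifted Kummer sheaves.

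Finally, let $\rho=\rk\VV$ and $\sigma=\rk\FF$. For $c\in S$, the Euler characteristic formula gives $\dim\KK_c=\sigma+n\rho$. For $c\in\Gm\setminus S$, the singular point of $\VV(cz)$ coincides with exactly one singular point of $\FF$, and
\[
\dim\KK_c=\rho\sigma-(\rho-1)(\sigma-1)+(n-1)\rho=\sigma+n\rho-1.
\]
Kummer sheaves have constant rank. So the invariants of the local monodromy of $\MM$ at $c$ have codimension one.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
Let $G$ be the Zariski closure of the monodromy group, acting on a fibre $H$ of $\MM$. We claim that $G^0$ acts irreducibly.

By Lemma~\ref{lem:infinite}, every irreducible $G^0$-submodule of $H$ has dimension at least two. The group $G$ permutes the isotypic components transitively, and a pseudoreflection cannot move a component of dimension at least two to another one. By (i), this permutation action therefore factors through $\pi_1(\Gm)=\ZZ$. If there are $k$ components, the monodromies at $0$ and at $\infty$ permute them cyclically, so $P_0(\MM)$ and $P_\infty(\MM)$ are polynomials in $T^k$. Since $Q_f$ is primitive, $k=1$.

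Thus $H=H_1\otimes H_2$, where $G^0$ acts irreducibly on $H_1$ and trivially on $H_2$, and every element of $G$ has the form $g_1\otimes g_2$. If $\dim H_2\geq2$, no such element is a pseudoreflection. Indeed, a pseudoreflection is semisimple or unipotent. In the first case, exactly one product of an eigenvalue of $g_1$ with an eigenvalue of $g_2$ would differ from $1$, which is impossible because these products form a matrix of rank one. In the second case, its logarithm would be $N_1\otimes1+1\otimes N_2$ with $N_1,N_2$ nilpotent and not both zero, and such an operator has rank at least two. So $\dim H_2=1$, as claimed.

An irreducible semisimple Lie subalgebra of $\operatorname{End}(H)$ which is normalised by a pseudoreflection is $\mathfrak{sl}(H)$, $\mathfrak{so}(H)$ or $\mathfrak{sp}(H)$; see \cite[Theorem 1.4]{Katz} and \cite[Section 6]{BH}. As $G$ preserves the polarisation, $G=\mathrm{Sp}(H)$ for odd $w$ and $G\supset\mathrm{SO}(H)$ for even $w$. An orthogonal pseudoreflection has determinant $-1$, so $G=\mathrm O(H)$ in the second case.

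Fix a prime $\ell$, and consider the representation of the arithmetic fundamental group of $S$ on the $\ell$-adic realisation of $\MM$. By Hilbert irreducibility for $\ell$-adic groups \cite[Section 10.6]{Ser}, for $c\in S(\QQ)$ outside a thin set, $\mathrm{Gal}(\overline\QQ/\QQ)$ acting on the stalk at $c$ has the same image as the whole fundamental group. This image lies in $G_{M_c}(\QQ_\ell)$, so $G_{M_c}$ contains $G$. It also contains the scalars, because $w\neq0$. Hence $M_c$ is full.
\end{proof}

\section{Proof of Theorem \ref{thm:cone}}\label{sec:proof1}
The proof rests on the following choice of gamma vector.

\begin{prop}\label{prop:crt}
For every $w\geq2$, there is a gamma vector with one negative entry whose Landau function has maximum $w$ and whose vectors $u(e)$ generate the group $\Lambda_w$.
\end{prop}

We first deduce the theorem and its corollary.

\begin{proof}[Proof of Theorem \ref{thm:cone}]
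Take $\gamma$ as in Proposition~\ref{prop:crt}. It is motivic, by case (a) of Section~\ref{sec:hg}. Choose finitely many vectors $u_1,\dots,u_N$ of the form $u(e)$ which generate $\Lambda_w$. The cone $C=\sum_i\RR_{\geq0}u_i$ has non-empty interior.

The bounded set $\sum_i[0,1]u_i$ contains finitely many points of $\Lambda_w$. Write each of them as an integral combination of the $u_i$, and let $D$ be an integer larger than the absolute values of all coefficients that occur. Put $s=D\sum_iu_i$. If $h\in\Lambda_w\cap(s+C)$, then $h-s$ is the sum of one of these finitely many points and a combination of the $u_i$ with nonnegative integer coefficients. So $h$ is a combination of the $u_i$ with positive integer coefficients. It is full by Corollary~\ref{cor:semigroup}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:density}]
The number of Hodge vectors of rank at most $X$, and the number of those which lie in $s+C$, are both asymptotic to positive multiples of $X^{\lfloor w/2\rfloor+1}$. So $\delta_w>0$. The other two claims hold because $s+C$ contains arbitrarily large balls.
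\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:crt}]
For each integer $p$ with $0\leq p<w/2$, put $m_p=w+1-2p\geq2$. Choose primes $\ell_p$ and $\ell'_p$, all distinct and larger than $w+1$, such that
\begin{equation}\label{eq:coprime}
\gcd\big(\lfloor\ell_p/m_p\rfloor,\lfloor\ell'_p/m_p\rfloor\big)=1.
\end{equation}
This is possible by Dirichlet's theorem. Indeed, given $\ell_p$, let $\nu=\lfloor\ell_p/m_p\rfloor$ and take $\ell'_p\equiv-1\pmod{m_p\nu}$; then $\lfloor\ell'_p/m_p\rfloor\equiv-1\pmod\nu$.

By the Chinese remainder theorem, there are positive integers $\gamma_1=1,\gamma_2,\dots,\gamma_{w+1}$, all odd, such that
\[
(\gamma_1,\dots,\gamma_{w+1})\equiv(\underbrace{1,\dots,1}_{w+1-p},\underbrace{-1,\dots,-1}_{p})\pmod{\ell_p\ell'_p}
\]
for every $p$. Put $\gamma_0=-\sum_{i\geq1}\gamma_i$. Then $\gamma=(\gamma_0,\dots,\gamma_{w+1})$ is a gamma vector with one negative entry.

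For irrational $x$, the sum $\sum_i\{\gamma_ix\}$ is an integer in $[1,w+1]$. It equals $1$ for small positive $x$ and $w+1$ for small negative $x$. So $L(x)=\sum_i\{\gamma_ix\}-1$ whenever no $\gamma_ix$ is an integer, the maximum of $L$ is $w$, and $0$ is a jump. In particular $k(1)=0$, so the group generated by the $u(e)$ contains $k(e)=u(e)-u(1)$ for every $e$.

Let $e$ be $\ell_p$ or $\ell'_p$, and let $x=j/e$ with $0<j<e$. We have $\gamma_0\equiv-m_p\not\equiv0\pmod e$, so no $\gamma_ix$ is an integer, and
\[
L(x)=(w+1-p)x+p(1-x)+\{-m_px\}-1=p+\lfloor m_px\rfloor.
\]
Hence the entries of $k(e)$ of index less than $p$ vanish, and its entry of index $p$ is $\lfloor e/m_p\rfloor$. By \eqref{eq:coprime}, some integral combination of $k(\ell_p)$ and $k(\ell'_p)$ has first nonzero entry $1$, in position $p$.

If $w$ is even, then $\gamma_0$ is odd as well. So $1/2$ is not a jump, and $L(1/2)=w/2$ by symmetry. Thus $k(2)=\varepsilon_{w/2}$.

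For every $p$ with $0\leq p\leq\lfloor w/2\rfloor$, we have found an element of the group whose first nonzero entry is $1$, in position $p$. These elements form a basis of $\Lambda_w$.
\end{proof}

\section{Proof of Theorem \ref{thm:explicit}}\label{sec:proof2}

\begin{proof}[Proof of \textup{(1)}]
Take the gamma vector in case (c) of Section~\ref{sec:hg}, so that $Q(\VV)=(T+1)^w/(T-1)^w$. The Landau function is $0$ on $(0,1/2)$ and $w$ on $(1/2,1)$. Therefore $v=(1,\dots,1)$ and
\[
u(2j+1)=(1+j,2,\dots,2,1+j)\qquad\text{for all } j\geq0.
\]
If $b=2m$, then $1\leq m\leq a$ and
\[
(a,b,\dots,b,a)=(m-1)\,u(1)+u\big(2(a-m)+1\big).
\]
This vector is full by Corollary~\ref{cor:semigroup}.

If $b=2m+1$, then $0\leq m<a$. Put $N=2(a-m)$, and let $f_0$ be a Morse function with one zero, of order $N$, and two poles, of orders $1$ and $N-1$. Let $f$ be a Morse function with these zeros and poles and, in addition, $m$ simple zeros and $m$ simple poles; only the orders matter here. When $Q_{f_0}$ and $Q_f$ are written as products of powers of the polynomials $T^j-1$, the exponent of $T-1$ is negative. So both are primitive.

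By Proposition~\ref{prop:main}(i) with $n=1$, after rescaling $c$ the local system $\MM_{f_0}$ is hypergeometric, with $Q(\MM_{f_0})=Q_{f_0}$. Its Landau function on $(0,1)$ is
\[
L(x)+\big(\lfloor Nx\rfloor-\lfloor(N-1)x\rfloor\big).
\]
The term in brackets takes the values $0$ and $1$, and it increases exactly at $1/N,\dots,(N-1)/N$. So the sum rises $N/2-1$ times from $0$ to $1$, then from $0$ to $w+1$ at $x=1/2$, and then $N/2-1$ times from $w$ to $w+1$. The VHS on an irreducible local system is unique up to a shift, so Theorem~\ref{thm:fedorov} gives $h(\MM_{f_0})=(N/2,1,\dots,1,N/2)$. By \eqref{eq:hM},
\[
h(\MM_f)=h(\MM_{f_0})+m\,u(1)=(a,b,\dots,b,a).
\]
This vector is full by Proposition~\ref{prop:main}(ii).
\end{proof}

\begin{proof}[Proof of \textup{(2)} and \textup{(3)}]
By (1), we may assume that $b\geq2a$. Table~\ref{tab:data} lists six motivic gamma vectors. For each of them, it gives values of $e$ for which $u(e)$ has the form $(1,b(e),1)$ or $(1,b(e),b(e),1)$. By Corollary~\ref{cor:semigroup}, the vector $(a,b,a)$ or $(a,b,b,a)$ is full whenever $b$ is a sum of $a$ numbers $b(e)$ from a single row of the right weight.

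In weight two, the first row gives every $b\in[2a,6a]$. The numbers in the second row are the integers in $[3,10]$ other than $7$. Sums of two of them fill $[6,20]$, and by induction sums of $a\geq2$ of them fill $[3a,10a]$. Only $(1,7,1)$ remains. For the first row, it equals $u(2)+u(5)-u(1)$, which is full by Corollary~\ref{cor:semigroup}.

In weight three, the third, fourth and fifth rows give every $b$ in $[2a,3a]$, $[3a,8a]$ and $[8a,11a]$. The numbers in the last row are the integers in $[11,31]$ other than $28$. As before, sums of $a\geq2$ of them fill $[11a,31a]$. Only $(1,28,28,1)$ remains. For the last row, it equals $u(5)+u(31)-u(1)$, which is full.

It remains to bound the densities. In the triangle $a,b\geq0$, $2a+b\leq X$, the condition $b\leq10a$ cuts out $5/6$ of the area. In the triangle $a,b\geq0$, $2a+2b\leq X$, the condition $b\leq31a$ cuts out $31/32$ of the area.
\end{proof}

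\section*{Appendix. Six gamma vectors}
We explain how to check Table~\ref{tab:data} by hand from Theorem~\ref{thm:fedorov} and \eqref{eq:ku}. We write $\Phi_m$ for the $m$th cyclotomic polynomial.

For $\gamma=(-6,-1,3,4)$, the Landau function is $2$ on $(1/6,1/4)$, is $0$ on $(3/4,5/6)$, and is $1$ elsewhere. For the listed values of $e$, no multiple of $1/e$ lies in either open interval.

Each of the other five vectors has a single negative entry $-N$. Its Landau function falls from $w$ to $0$ at $x=0$. Its remaining jumps are listed below, where $j^+$ and $j^-$ denote a rise and a fall by one at $j/N$.
\begin{align*}
(-6,1,2,3)\colon\quad&1^+,5^+\\
(-6,1,1,1,3)\colon\quad&1^+,3^+,5^+\\
(-12,1,1,4,6)\colon\quad&1^+,5^+,6^-,7^+,11^+\\
(-24,1,3,8,12)\colon\quad&1^+,5^+,6^-,7^+,8^-,11^+,12^-,13^+,16^-,17^+,18^-,19^+,23^+\\
(-42,1,6,14,21)\colon\quad&1^+,5^+,6^-,11^+,12^-,13^+,14^-,17^+,18^-,19^+,21^-,\\
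&23^+,24^-,25^+,28^-,29^+,30^-,31^+,36^-,37^+,41^+
\end{align*}
In each case, $L$ takes the values $0$ and $w$ only on $(0,1/N)$ and $(1-1/N,1)$. These intervals contain no multiple of $1/e$ when $e<N$.

So in all six rows the outer entries of $k(e)$ vanish. If $J(e)$ is the number of jumps in $\frac1e\ZZ/\ZZ$, then
\[
b(e)=\tilde v^1+\frac{e-J(e)}{w-1}.
\]
The number $J(e)$ is the sum of the degrees of the distinct $\Phi_m$ with $m\mid e$ which occur in $Q(\VV)$.

\begin{table}[ht!]
\centering\small
\renewcommand{\arraystretch}{1.35}
\setlength{\tabcolsep}{3pt}
\begin{tabular}{|l|l|l|l|l|}
\hline
$\gamma$ & $Q(\VV)$ & $v$ & $e$ & $b(e)$\\
\hline
$(-6,1,2,3)$ & $\Phi_6/\Phi_1^2$ & $(1,1)$ & $1,2,3,4,5$ & $2,3,4,5,6$\\
\hline
$(-6,-1,3,4)$ & $\Phi_6/\Phi_4$ & $(1,1)$ & $1,2,3,6,8,7,12$ & $3,4,5,6,8,9,10$\\
\hline
$(-6,1,1,1,3)$ & $\Phi_2\Phi_6/\Phi_1^3$ & $(1,1,1)$ & $1,3$ & $2,3$\\
\hline
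$(-12,1,1,4,6)$ & $\Phi_{12}/(\Phi_1^3\Phi_2)$ & $(1,2,1)$ & $1,3,5,7,9,11$ & $3,4,5,6,7,8$\\
\hline
$(-24,1,3,8,12)$ & $\Phi_{24}/(\Phi_1^3\Phi_2\Phi_3\Phi_4)$ & $(1,6,1)$ & $6,5,7,10$ & $8,9,10,11$\\
\hline
$(-42,1,6,14,21)$ & $\Phi_{42}/(\Phi_1^3\Phi_2\Phi_3\Phi_7)$ & $(1,10,1)$ & $1,4,5,8,10$ & $11,12,13,14,15$\\
 & & & $11,13,16,17,19$ & $16,17,18,19,20$\\
 & & & $22,23,25,30,29$ & $21,22,23,24,25$\\
 & & & $31,34,37,40,41$ & $26,27,29,30,31$\\
\hline
\end{tabular}
\medskip
\caption{\label{tab:data} The gamma vectors used in weights two and three. The last two columns correspond term by term.}
\end{table}

\end{document}
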